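\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{\sc Definition}
\newtheorem*{remark*}{\sc Remark}
\newcommand{\loc}{{\rm loc}}
\newcommand{\bU}{\mathbf U}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\by}{\mathbf y}
\newcommand{\bnu}{\boldsymbol\nu}

\begin{document}

\title[Sharp thresholds for gradient estimates]{Sharp thresholds in the gradient estimates for the Kolmogorov operator with Gilbarg--Serrin matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda=-\nabla\cdot a\cdot\nabla+b\cdot\nabla$ in $\mathbb R^d$, $d\ge3$, where $a=I+c|x|^{-2}x\otimes x$ and $b$ has form-bound $\delta$. We study the estimate of $|\nabla u|^{q/2}$ in $W^{1,2}$ for $u=(\mu+\Lambda)^{-1}f$, $f\in L^q$, and the resulting $L^q\to W^{1,qd/(d-2)}$ regularity of the resolvent. We find the exact range of $c$ in which the estimate holds for small $\delta$. For $c=0$ and $q\ge2\vee\frac d2$ we show that it holds if and only if $\delta<8/q^2$, which doubles the bound of Kovalenko and Sem\"enov. Every such $\delta$ remains admissible for small $|c|$.
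\end{abstract}

\maketitle

The subject of this paper is the operator
\[
\Lambda=A+b\cdot\nabla,\qquad A=-\nabla\cdot a\cdot\nabla,\qquad a(x)=I+c|x|^{-2}x\otimes x,\quad c>-1,
\]
in $\mathbb R^d$, $d\ge3$. The matrix $a$ is invariant under dilations, and so is the size of the singularities that we allow in $b$.

\begin{definition*}
We write $b\in\mathbf F_\delta$ if $|b|\in L^2_\loc$ and, for some $\lambda>0$,
\[
\|b\varphi\|_2^2\le\delta\|\nabla\varphi\|_2^2+\lambda\delta\|\varphi\|_2^2,\qquad\varphi\in W^{1,2}.
\]
A sequence of bounded vector fields $b_n$ \emph{approximates} $b$ if $b_n\to b$ in $L^2_\loc$ and all $b_n$ satisfy this inequality with the same $\delta$ and $\lambda$.
\end{definition*}

Let $q\ge2$, $f\in L^q$ and $u=(\mu+\Lambda)^{-1}f$. We ask for which $c$ and $\delta$ one has, for large $\mu$,
\begin{gather}
\|\nabla u\|_q\le K\mu^{-\frac12}\|f\|_q,\qquad\|\nabla u\|_{\frac{qd}{d-2}}\le K\mu^{\frac1q-\frac12}\|f\|_q,\tag{$\star$}\label{s1}\\
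\big\|\nabla|\nabla u|^{\frac q2}\big\|_2^2\le K\mu^{1-\frac q2}\|f\|_q^q.\tag{$\star\star$}\label{s2}
\end{gather}
The second bound in \eqref{s1} follows from \eqref{s2} by Sobolev's inequality.

For $c=0$, Kovalenko and Sem\"enov \cite{KS} proved these estimates in 1990 under the condition $\delta<4/q^2$. To our knowledge this condition has not been relaxed since. It is the hypothesis of the resolvent representation in \cite{Ki}. It is also the hypothesis of the gradient bounds in \cite{KiS3}, although the Feller semigroup is constructed there for all $\delta<4$. The parabolic bounds of \cite{KiS4} need smaller $\delta$.

For $c\ne0$ the closest result is that of Kinzebulatov and Sem\"enov \cite[Theorem 2]{KiS1}. They obtain the estimates in an explicit region of the $(c,\delta)$ plane, contained in $\{\delta<4/q^2\}$. As $\delta\downarrow0$ their region allows $-\frac19<c<\frac14$ if $d=3$, $q=2$, and $-\frac{d-3}{2(d-2)}<c<2(d-1)(d-3)$ if $d\ge4$ and $q$ is close to $d-2$. More general matrices are treated in \cite{KiS2,BK} under smallness conditions.

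Theorem \ref{thm2} below enlarges this region, and Theorem \ref{thm3} shows that the new region is optimal along both axes. The two intervals above become $-1<c<\frac53$ and $-1<c<\infty$. The bound $4/q^2$ becomes $8/q^2$. Two questions are left open. We do not find the exact threshold in $\delta$ for a general $c\neq0$. Also, the optimality of $8/q^2$ is proved for \eqref{s2}, and not for \eqref{s1} taken alone.

The gain of the factor $2$ rests on a property of Newtonian potentials. If $U$ is the potential of a positive measure, then $\|\partial_1U\|_2^2\le\frac12\|\nabla U\|_2^2$. We need a weighted version of this inequality for vector potentials (Lemma \ref{main}), and we obtain it by sweeping the measure onto the level surfaces of $U$.

Several ingredients come from earlier work. The test function $-\nabla\cdot(|\nabla u|^{q-2}\nabla u)$ is from \cite{KS}, and identity \eqref{BE} is from \cite{KiS1}. The weights $|b|^{2/q}$ are used in \cite{Ki}, and the norms introduced below are of the capacitary type studied in \cite{MV}. The scalar kernel behind the inequality for $\partial_1U$ appears in the theory of anisotropic Coulomb energies \cite{CM}. For radial weights it is known that gradients satisfy better Hardy inequalities than general vector fields \cite{GM,HT}. Finally, the threshold $c_*$ below is determined by the first indicial root of $A$, whose role for $b=0$ is well understood \cite{Li,MNS}. Our treatment of the origin follows Kondrat'ev's method \cite{Ko}.

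\medskip

\textbf{1.~}We begin with an inequality for $A$ alone. Functions are real unless stated otherwise, and $\langle h\rangle:=\int_{\mathbb R^d}h\,dx$. Put
\[
\beta=\frac{d-2}q,\qquad\gamma=1-\beta,\qquad\theta=\theta(q)=\frac12\vee\frac{d-2}{d+2q-4},
\]
\[
c_*=c_*(q)=\frac{d-1}{\gamma(\gamma+d-2)}-1\ \text{ if }q>d-2,\qquad c_*=\infty\ \text{ if }q\le d-2.
\]
Thus $\theta<1$, and $\theta=\frac12$ if $q\ge\frac d2$; this includes all $q\ge2\vee(d-2)$. The function $c_*(q)$ is non-increasing, and $c<c_*$ is equivalent to
\begin{equation}\label{gap}
(1+c)\gamma(\gamma+d-2)<d-1.
\end{equation}
We also use
\begin{gather*}
c_1=\Big(\sqrt2+q\sqrt\theta\,\frac{d-1}{d-2}\Big)^{-1},\qquad\Xi=(1+c)\wedge\Big(1-\frac c{c_*(2)}\Big),\\
R(\tau)=(1-\tau)(q-1+\tau)-c\bigg[\frac{\gamma(\gamma+d-2)}{\beta^2}+\frac{(2+(d-1)\tau)^2}{8(d-1)}\bigg].
\end{gather*}

Let $\mathcal V$ be the set of functions $V\ge0$ such that $\langle V\varphi^2\rangle\le\|\nabla\varphi\|_2^2$ for all $\varphi\in C_c^\infty$. Define
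\[
[w]:=\sup_{V\in\mathcal V}\langle V|w|^q\rangle^{\frac1q},\qquad[g]_*:=\sup_{[\Phi]\le1}\langle g^2|\Phi|^{q-2}\rangle^{\frac12}.
\]
For $q=2$ this means $[g]_*=\|g\|_2$. Let $\mathcal C$ consist of the functions in $C_c^\infty$ that are constant near the origin, and put $\Psi(v):=|\nabla v|^{\frac q2-1}\nabla v$.

\begin{theorem}[$-\nabla\cdot a\cdot\nabla$]\label{thm1}
Let $q\ge2$ and $-1<c<c_*(q)$. There are finite constants $\kappa_q$ and $C$ such that
\begin{equation}\label{key}
[\nabla v]\le\kappa_q[Av]_*,\qquad\|\nabla\Psi(v)\|_2^2\le C[Av]_*^q
\end{equation}
for all compactly supported $v\in W^{1,2}$ with $Av\in L^q$. The least such $\kappa_q$ obeys the following bounds.

{\rm(\textit{i})} If $|c|<c_1$, then $\kappa_q\le\frac{q\sqrt\theta}2(1-|c|/c_1)^{-1}$.

{\rm(\textit{ii})} $\kappa_2\le\sqrt{\theta(2)}/\Xi$.

{\rm(\textit{iii})} If $c\le0$, then $\kappa_q\le\frac q{2(1+c)}$.

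{\rm(\textit{iv})} If $c>0$, $q\ge d-2$, $\tau>0$ and $R(\tau)>0$, then $\kappa_q<\frac q{2\tau}$.
\end{theorem}

\textbf{2.~}Our main result concerns the operator with drift.

\begin{theorem}[$-\nabla\cdot a\cdot\nabla+b\cdot\nabla$]\label{thm2}
Let $q\ge2$, $-1<c<c_*(q)$, $b\in\mathbf F_\delta$, and put $\tau=\frac{q\sqrt\delta}2$. Assume one of the following conditions:

{\rm 1)} $\sqrt\theta\,\tau+|c|/c_1<1$;

{\rm 2)} $q=2$ and $\sqrt{\theta\delta}<\Xi$;

{\rm 3)} $c\le0$ and $\tau<1+c$;

{\rm 4)} $c>0$, $d\ge4$, $q\ge d-2$ and $R(\tau)>0$;

{\rm 5)} $\delta<(\kappa_2\vee\kappa_q)^{-2}$, a positive number depending only on $d,q,c$.

\noindent Then the following is true.

{\rm(\textit{i})} The operator $\Lambda=A+b\cdot\nabla$ with domain $W^{2,2}$ is the (minus) generator of a holomorphic semigroup in $L^2$. This semigroup preserves positivity and contracts $L^\infty$, so it defines a $C_0$ semigroup in each $L^s$, $s\in[2,\infty[$. In each of these spaces it is the strong limit of the semigroups of $A+b_n\cdot\nabla$, for any sequence $b_n$ approximating $b$.

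{\rm(\textit{ii})} There are constants $C_0$ and $K$, depending only on $d,q,c,\delta$, such that \eqref{s1} and \eqref{s2} hold for all $\mu\ge C_0\lambda$ and $f\in L^q$. Moreover, \eqref{s2} holds with $\Psi(u)$ in place of $|\nabla u|^{q/2}$. If $q>d-2$, then $u\in C^{0,\gamma}$.
\end{theorem}

By (\textit{i}), $\Lambda$ is the operator realization considered in \cite{KiS1}.

\begin{remark*}
Theorem \ref{thm2} contains parts (\textit{ii}) and (\textit{iii}) of \cite[Theorem 2]{KiS1}. In our notation, the hypothesis of part (\textit{ii}) for $c>0$ includes the inequality
\[
(1-\tau)(q-1+\tau)>c\bigg[\frac{\gamma(\gamma+d-2)}{\beta^2}+\frac1{2(d-1)}+\tau\Big(1+\frac{d+3}\beta\Big)\bigg].
\]
It implies \eqref{gap}, and it implies 4) because $\frac\tau2+\frac{d-1}8\tau^2<\tau(1+\frac{d+3}\beta)$ when $\tau,\beta\le1$. For $c<0$ the hypothesis gives $(1-\tau)(q-1+\tau)>|c|(q-1+\tau)$, which is 3). Here we take the coefficient of $|c|$ to be $d-1+(q-1)\beta^2$, as it comes out of the proof in \cite{KiS1}; the displayed statement has a different expression at this place. The hypotheses of part (\textit{iii}) give $\sqrt\delta<1\wedge(1+c)$, and $c<\frac14$ if $d=3$. Hence they imply 2).
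\end{remark*}

\begin{corollary}
Let $d=3$, $-1<c<\frac53$ and $\sqrt{\delta/2}<(1+c)\wedge(1-\frac35c)$. Then $(\mu+\Lambda)^{-1}L^2\subset W^{2,2}\subset C^{0,\frac12}$.

Let $d\ge4$. Suppose that $c>-1$ is arbitrary and $\delta$ is sufficiently small, or that $\delta<\frac8{(d-2)^2}$ and $|c|$ is sufficiently small. Then \eqref{s1} and \eqref{s2} hold for some $q>d-2$, and $(\mu+\Lambda)^{-1}L^q\subset C^{0,\gamma}$.
\end{corollary}

\textbf{3.~}Neither threshold can be crossed, and both endpoints are excluded.

\begin{theorem}[Optimality]\label{thm3}
Let $q\ge2$.

{\rm(\textit{i})} If $c\ge c_*(q)$, then for each $\mu>0$ there is a bounded compactly supported $f$ such that $\nabla(\mu+A)^{-1}f\notin L^{\frac{qd}{d-2}}$.

{\rm(\textit{ii})} For every $c>-1$ there are $b\in\mathbf F_{8/q^2}$ and a compactly supported $u\in W^{1,2}\cap L^\infty$ such that
\[
Au+b\cdot\nabla u\in L^\infty,\qquad|\nabla u|^{\frac q2}\notin W^{1,2}.
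\]
If $1+c>\sqrt2/q$, then $u$ is the solution obtained by approximation. That is, if $k$ and $\mu$ are large, $f=(\mu+A+b\cdot\nabla)u$, and $b_n$ approximates $b$, then $(\mu+A+b_n\cdot\nabla)^{-1}f\to u$ in $L^k$.
\end{theorem}

\begin{corollary}
Let $q\ge2$. There exists $\delta>0$ such that \eqref{s1} and \eqref{s2} hold for all $b\in\mathbf F_\delta$ if and only if $c<c_*(q)$.

If $c=0$ and $q\ge2\vee\frac d2$, then \eqref{s2} holds for all $b\in\mathbf F_\delta$ if and only if $\delta<8/q^2$. The same is true for $d=4$, $q=2$ and every $c\ge0$.
\end{corollary}

\section{Proof of Theorem \ref{thm1}}

Put $p=\frac q{q-1}$, $m=1+c$, $r=|x|$, $\omega=x/r$ and $\mathcal D=\partial_r^2+\frac{d-1}r\partial_r$. Let $\Delta_S$ be the Laplacian on the unit sphere. Then
\[
A=-\Delta-c\mathcal D=-m\mathcal D-r^{-2}\Delta_S.
\]
By Hardy's inequality, $\frac{(d-2)^2}4|x-z|^{-2}\in\mathcal V$ for every $z$. This, the definitions and H\"older's inequality give
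\begin{gather}
[w]^q\le\big\|\nabla|w|^{\frac q2}\big\|_2^2,\label{N1}\\
[\sqrt V\,w]_*\le[w]\quad\text{for }V\in\mathcal V,\label{N2}\\
[g]_*\le C\varrho^{1-\frac2q}\|g\|_q\quad\text{if $g$ is supported in a ball of radius }\varrho.\label{N3}
\end{gather}
In \eqref{N1} we assume that $|w|^{q/2}$ lies in $\dot W^{1,2}$, the completion of $C_c^\infty$ in the norm $\|\nabla\cdot\|_2$.

By Lemma \ref{approx} of the Appendix, Fatou's lemma and weak lower semicontinuity, it suffices to prove \eqref{key} for $v\in\mathcal C$. Throughout this section $v\in\mathcal C$, $w=\nabla v$ and $g=Av$.

\medskip

\textbf{1.~}Let $G(x)=c_d|x|^{2-d}$ be the fundamental solution of $-\Delta$. The following lemma is the source of the constant $8$.

\begin{lemma}\label{main}
Let $\nu$ be a function and $\bnu$ a vector field, both in $C_c^\infty$, with $|\bnu|\le\nu\not\equiv0$. Put $U=G*\nu$ and $\bU=G*\bnu$. Then
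\[
\big\langle(\nabla\cdot\bU)^2U^{p-2}\big\rangle\le\theta\big\langle|\nabla U|^2U^{p-2}\big\rangle.
\]
\end{lemma}

\begin{proof}
We may assume $p<2$; the case $p=2$ follows by letting $p\uparrow2$.

(a) \emph{An unweighted inequality.} The multiplier $\xi_i\xi_j|\xi|^{-4}$ has the kernel
\[
K_{ij}=\tfrac12\partial_i(x_jG)=\tfrac12G\,\big(\delta_{ij}-(d-2)\omega_i\omega_j\big).
\]
Therefore
\[
K+\tfrac{d-4}4\,G\,I=\tfrac{d-2}4\,G\,(I-2\,\omega\otimes\omega),
\]
and the matrix $I-2\,\omega\otimes\omega$ is orthogonal. Let $\eta\ge0$ be a compactly supported measure of finite energy, let $|\by|\le1$, and put $\mathbf F=G*(\by\eta)$. The quantities $\|\nabla\cdot\mathbf F\|_2^2$ and $\|\nabla\mathbf F\|_2^2$ are the energies of $\by\eta$ for the kernels $K$ and $GI$. (For measures this follows by mollification, since $|K|\le CG$.) Using $2|\by(x)||\by(x')|\le|\by(x)|^2+|\by(x')|^2$ we get
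\begin{equation}\label{ker}
\|\nabla\cdot\mathbf F\|_2^2+\frac{d-4}4\|\nabla\mathbf F\|_2^2\le\frac{d-2}4\int|\by|^2\,(G*\eta)\,d\eta.
\end{equation}
We also have
\begin{equation}\label{triv}
\|\nabla\cdot\mathbf F\|_2\le\|\nabla\mathbf F\|_2\le\|\nabla G*\eta\|_2.
\end{equation}

(b) \emph{Sweeping} (cf.\ \cite{L}). For $t>0$ let $D_t=\{U>t\}$. Let $\bZ_t\in W_0^{1,2}(D_t)$ solve $-\Delta\bZ_t=\bnu$ in $D_t$, extended by zero, and put $\bU_t=\bU-\bZ_t$. Define
\begin{gather*}
N(t)=\int_{D_t}\nu\,dx,\qquad e(t)=\|\nabla\bU_t\|_2^2,\\
\mathcal E(t)=\|\nabla(U\wedge t)\|_2^2=\langle(U\wedge t)\nu\rangle=\int_0^tN(s)\,ds.
\end{gather*}
By Sard's theorem the regular values of $U$ form an open set of full measure in $]0,\infty[$. Let $t$ be one of them. Then $\Sigma_t=\partial D_t$ is smooth and compact, possibly empty. The maximum principle gives $|\bZ_t|\le U-t$ in $D_t$. Hence, if $n$ is the inner normal, the field
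\[
\by_t:=\partial_n\bZ_t/|\nabla U|
\]
satisfies $|\by_t|\le1$ on $\Sigma_t$. Furthermore,
\[
-\Delta(U\wedge t)=\nu\mathbf 1_{D_t^c}\,dx+|\nabla U|\,dS=:\eta_t,\qquad-\Delta\bU_t=\bnu\mathbf 1_{D_t^c}\,dx+\by_t|\nabla U|\,dS,
\]
where $dS$ is the surface measure on $\Sigma_t$. Put $\sigma(t)=\int_{\Sigma_t}|\by_t|^2|\nabla U|\,dS$. We apply \eqref{ker} and \eqref{triv} with $\eta=\eta_t$ and $\mathbf F=\bU_t$. Since $\bU_t=\bU$ outside $D_t$, and $\langle\mathbf 1_{D_t^c}U\nu\rangle=\mathcal E(t)-tN(t)$, we obtain
\begin{gather}
\int_{U<t}(\nabla\cdot\bU)^2dx\le\frac{d-2}4\big(\mathcal E(t)-tN(t)+t\sigma(t)\big)-\frac{d-4}4e(t),\label{lev1}\\
\int_{U<t}(\nabla\cdot\bU)^2dx\le e(t)\le\mathcal E(t).\label{lev2}
\end{gather}

(c) \emph{We have}
\begin{equation}\label{had}
\int_0^t\sigma(s)\,ds\le e(t).
\end{equation}
Indeed, $\bZ_t$ is the orthogonal projection of $\bU$ onto $W^{1,2}_0(D_t)$ in $\dot W^{1,2}$. So $e(t)=\|\nabla\bU\|_2^2-\langle\bnu\cdot\bZ_t\rangle$, and $e$ is non-decreasing. It is thus enough to show that the right derivative of $e$ at a regular value $t$ is $\sigma(t)$. This is Hadamard's variational formula, which can be checked as follows. For $s>t$ close to $t$, the field $\bZ_t-\bZ_s$ is harmonic in $D_s$. By Green's formula,
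\[
e(s)-e(t)=\int_{D_t\setminus D_s}\bnu\cdot\bZ_t\,dx+\int_{\Sigma_s}\bZ_t\cdot\partial_n\bZ_s\,dS.
\]
The first term is $O((s-t)^2)$. Identify $\Sigma_s$ with $\Sigma_t$ by the gradient flow of $U$. On $\Sigma_s$ we have $\bZ_t=(s-t)\by_t+o(s-t)$, and $\partial_n\bZ_s\to\by_t|\nabla U|$ uniformly by Schauder's estimates. So the second term is $(s-t)\sigma(t)+o(s-t)$.

(d) \emph{Integration in $t$.} We integrate against $(2-p)t^{p-3}dt$, whose integral over $]U,\infty[$ is $U^{p-2}$. Put
\[
X=\langle(\nabla\cdot\bU)^2U^{p-2}\rangle,\qquad E=\langle|\nabla U|^2U^{p-2}\rangle,\qquad\bar e=(2-p)\int_0^\infty t^{p-3}e(t)\,dt.
\]
By Fubini's theorem and \eqref{had},
\[
E=(2-p)\int_0^\infty t^{p-3}\mathcal E\,dt=\int_0^\infty t^{p-2}N\,dt<\infty,\qquad\int_0^\infty t^{p-2}\sigma\,dt\le\bar e.
\]
Thus \eqref{lev2} gives $X\le\bar e\le E$, and \eqref{lev1} gives
\[
X\le\frac{d-2}4\big((p-1)E+(2-p)\bar e\big)-\frac{d-4}4\bar e=\frac12\bar e+k(E-\bar e),\qquad k:=\frac{d-2}{4(q-1)}.
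\]
If $q\ge\frac d2$, then $k\le\frac12$ and $X\le\frac12E$. If $k>\frac12$, we add the last inequality and $X\le\bar e$ with the weights $\frac2{2k+1}$ and $\frac{2k-1}{2k+1}$. The result is $X\le\frac{2k}{2k+1}E=\theta E$.
\end{proof}

\textbf{2.~}We pass to the dual estimate. Let $\mathcal W$ be the set of weights $W=|\Phi|^{q-2}$, $[\Phi]\le1$, that are Newtonian potentials of non-negative functions. If $q=2$, let $\mathcal W=\{1\}$. Put
\[
[h]_\circ:=\sup_{W\in\mathcal W}\langle|h|^2W\rangle^{\frac12}\le[h]_*.
\]

\begin{lemma}\label{dual}
$[\nabla v]\le\frac{q\sqrt\theta}2\,[\Delta v]_\circ$.
\end{lemma}

\begin{proof}
It suffices to bound $\langle V^{1/q}\mathbf h\cdot\nabla v\rangle$, where $V\in\mathcal V$ is bounded and $\mathbf h\not\equiv0$ is a bounded compactly supported vector field with $\|\mathbf h\|_p\le1$. Let $\rho$ be a mollifier and put
\[
\bnu=\rho*(V^{\frac1q}\mathbf h),\qquad\nu=\rho*(V^{\frac1q}|\mathbf h|)\le(\rho*V)^{\frac1q}(\rho*|\mathbf h|^p)^{\frac1p}.
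\]
We may assume $\nu\not\equiv0$. Since $\mathcal V$ is convex and translation invariant, $\rho*V\in\mathcal V$. With $U,\bU,E$ as above, put $M=\|\nabla U^{p/2}\|_2^2=\frac{p^2}4E$. Then $[U^{p-1}]^q\le M$ by \eqref{N1}, and
\[
(p-1)E=\langle U^{p-1}\nu\rangle\le\langle(\rho*V)U^p\rangle^{\frac1q}\le M^{\frac1q}.
\]
Hence $M^{1/p}\le\frac{p^2}{4(p-1)}=\frac{pq}4$.

If $q>2$, then $U^{2-p}=(U^{p-1})^{q-2}$ is superharmonic and vanishes at infinity, so it is a potential. Therefore $M^{-(q-2)/q}U^{2-p}\in\mathcal W$, and this is also true for $q=2$. By Lemma \ref{main},
\begin{align*}
\langle\bnu\cdot\nabla v\rangle=\langle(\nabla\cdot\bU)\Delta v\rangle&\le(\theta E)^{\frac12}\langle(\Delta v)^2U^{2-p}\rangle^{\frac12}\\
&\le\frac{2\sqrt\theta}pM^{\frac1p}[\Delta v]_\circ\le\frac{q\sqrt\theta}2[\Delta v]_\circ.
\end{align*}
It remains to let $\rho$ tend to the delta function.
\end{proof}

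\textit{Proof of (i).} Each $W\in\mathcal W$ is constant or a superposition of the weights $|x-z|^{2-d}$. So Lemma \ref{hess} of the Appendix gives $[\nabla^2v]_\circ\le\sqrt2\,[\Delta v]_\circ$. We have $-\Delta v=g+cv_{rr}+c(d-1)r^{-1}v_r$. Together with \eqref{N2} this yields
\[
(1-\sqrt2|c|)[\Delta v]_\circ\le[g]_*+2|c|\frac{d-1}{d-2}[\nabla v].
\]
Now apply Lemma \ref{dual}.

\smallskip

\textit{Proof of (ii).} Here $q=2$ and $\gamma=2-\frac d2$. By Lemma \ref{dual} it suffices to show that $\|Av\|_2\ge\Xi\|\Delta v\|_2$. We expand $v$ in spherical harmonics. On the radial part $A=-m\Delta$, and $m\geq\Xi$. The other components have compact support away from the origin. For them, Plancherel's theorem for the Mellin transform reduces the claim to
\[
|\ell-m\zeta|\ge\Xi\,|\ell-\zeta|,\qquad\ell\ge d-1,\quad\zeta=(\gamma+i\xi)(\gamma+d-2+i\xi),\quad\xi\in\mathbb R.
\]
Note that ${\rm Re}\,\zeta\le\gamma(\gamma+d-2)<\ell$. If $c\le0$, then $|\ell/m-\zeta|\ge|\ell-\zeta|$, as required. If $c>0$, then $\ell/|\ell-\zeta|\le1+1/c_*(2)$, and so
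\[
\Big|\frac{\ell-m\zeta}{\ell-\zeta}\Big|=\Big|m-\frac{c\ell}{\ell-\zeta}\Big|\ge1-\frac c{c_*(2)}.
\]

\textbf{3.~}\textit{Proof of (iii).} Since $\det a$ is constant, $-A$ is the Laplace--Beltrami operator of the metric $a^{-1}$ on $\mathbb R^d\setminus\{0\}$. This metric is the cone over the round sphere of radius $\sqrt m$. Its Ricci curvature is non-negative when $m\le1$. Put
\[
\Phi=(w\cdot a\cdot w)^{\frac12},\qquad J'=\langle\Phi^{q-2}\,\nabla\Phi\cdot a\cdot\nabla\Phi\rangle,\qquad B'=\langle g^2\Phi^{q-2}\rangle.
\]
Bochner's formula gives $-\frac12A\Phi^2\ge|{\rm Hess}\,v|^2-w\cdot a\cdot\nabla g$, and Kato's inequality gives $|{\rm Hess}\,v|^2\ge\nabla\Phi\cdot a\cdot\nabla\Phi$. We multiply by $\Phi^{q-2}$ and integrate by parts; recall that $w=0$ near the origin. We get
\[
(q-1)J'\le B'+(q-2)\sqrt{B'J'},\qquad\text{hence}\quad J'\le B'.
\]
By \eqref{N1},
\[
[\Phi]^q\le\frac{q^2}{4m}J'\le\frac{q^2}{4m}[g]_*^2[\Phi]^{q-2}.
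\]
Since $|w|\le m^{-1/2}\Phi$, the bound follows.

\medskip

\textbf{4.~}Write $\langle h\rangle_w:=\langle h|w|^{q-2}\rangle$, $P=v_{rr}$, $Q=v_r/r$, and
\begin{gather*}
I=\langle|\nabla w|^2\rangle_w,\quad J=\langle|\nabla|w||^2\rangle_w,\quad\bar I=\langle|\partial_rw|^2\rangle_w,\quad\bar J=\langle(\partial_r|w|)^2\rangle_w,\\
H=\langle r^{-2}|w|^q\rangle,\qquad B=\langle g^2\rangle_w.
\end{gather*}
By \eqref{N1}, the definition of $[\,\cdot\,]_*$ and the radial Hardy inequality,
\begin{equation}\label{rel}
[w]^q\le\tfrac{q^2}4J\le\tfrac{q^2}4I,\qquad B\le[g]_*^2[w]^{q-2},\qquad\beta^2H\le\bar J\le\bar I\wedge J.
\end{equation}
Let $w_T=w-v_r\omega$. Two applications of the rule $\nabla v_r=\partial_rw+r^{-1}w_T$ give
\[
\nabla\mathcal Dv=\mathcal Dw+2r^{-1}\partial_rw_T+(d-1)r^{-2}(w_T-v_r\omega).
\]
We also have $w\cdot\partial_rw_T=|w|\partial_r|w|-v_rv_{rr}$ and $\langle r^{-1}|w|^{q-1}\partial_r|w|\rangle=-\beta H$. Multiply $\nabla g=-\Delta w-c\nabla\mathcal Dv$ by $|w|^{q-2}w$ and integrate. With $\phi=-\nabla\cdot(|w|^{q-2}w)$ we arrive at the identity of \cite{KiS1}:
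\begin{equation}\label{BE}
\begin{split}
\langle g\phi\rangle&=I+(q-2)J\\
&\quad+c\Big[\bar I+(q-2)\bar J-(d-1-2\beta)H+\langle2PQ+2(d-1)Q^2\rangle_w\Big].
\end{split}
\end{equation}

\textit{Proof of (iv).} Let $v\not\equiv0$ and write $B=t^2J$, $t\ge0$. We claim that $R(t)\le0$ if $t<1$. Since $-\Delta v=g+c(P+(d-1)Q)$,
\[
\langle g\phi\rangle\le B+(q-2)\sqrt{BJ}+c\langle g(P+(d-1)Q)\rangle_w.
\]
Maximizing in $Q$, we have pointwise
\[
g(P+(d-1)Q)-2PQ-2(d-1)Q^2\le\frac{(2P+(d-1)g)^2}{8(d-1)}.
\]
We use $|P|\le|\partial_rw|$ and $\sqrt{B\bar I}\le\frac t2(J+\bar I)$. The $\langle\cdot\rangle_w$-integral of the right-hand side is then at most
\[
\epsilon\bar I+\Big(\frac t4+\frac{d-1}8t^2\Big)J,\qquad\epsilon:=\frac1{2(d-1)}+\frac t4<1.
\]
Insert this in \eqref{BE} and use $I\ge J$, $\bar I\ge\bar J\ge\beta^2H$. Since $d-1-2\beta-(q-1)\beta^2=\gamma(\gamma+d-2)$, we get
\[
(1-t)(q-1+t)J\le c\Big(\frac t4+\frac{d-1}8t^2\Big)J+c\big(\gamma(\gamma+d-2)+\epsilon\beta^2\big)H.
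\]
As $\gamma\ge0$, we may use $H\le J/\beta^2$, which proves the claim.

The function $R$ decreases on $[0,1]$ and is negative on $[1,\infty[$. If $R(\tau)>0$, then $R$ has a root $\tau_0\in\,]\tau,1[$, and the claim says that $B\ge\tau_0^2J$. By \eqref{rel}, $\kappa_q\le\frac q{2\tau_0}<\frac q{2\tau}$.

\medskip

\textbf{5.~}It remains to prove \eqref{key} for all $c\in\,]-1,c_*[$. By \eqref{rel} and $\|\nabla\Psi(v)\|_2^2\le\frac{q^2}4I$, it suffices to show that $I\le C[g]_*^q$.

In \eqref{BE} we have $I+c\bar I\ge(1\wedge m)I$, $J+c\bar J\ge0$ and $|\langle g\phi\rangle|\le C\sqrt{BI}$. The other terms are bounded by $C(H+\sqrt{HI})$. Hence $I\le C(B+H)$. By \eqref{rel} and Young's inequality,
\begin{equation}\label{IH}
I\le C([g]_*^q+H).
\end{equation}
Let $\Omega_j=\{2^j<r<2^{j+1}\}$, $j\in\mathbb Z$, and
\[
X_j=2^{j(\beta-\frac d2)}\|w\|_{L^2(\Omega_j)},\qquad Y_j=2^{j(\beta+1-\frac d2)}\|g\|_{L^2(\Omega_j)}.
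\]
On $\Omega_0$, interpolate $L^q$ between $L^2$ and $L^{qd/(d-2)}$ and apply Sobolev's inequality to $|w|^{q/2}$. Rescaling and summing over $j$, we get for each $\varepsilon>0$
\begin{equation}\label{ehr}
H\le\varepsilon I+C_\varepsilon\sum_jX_j^q.
\end{equation}

Next let $\Phi=\sum_j2^{-j\beta}Y_j\mathbf 1_{\Omega_j}$, a finite sum. Every $V\in\mathcal V$ satisfies $\int_{\Omega_j}V\le C2^{j(d-2)}$, so $[\Phi]^q\le C\sum Y_j^q$. Also $\langle g^2\Phi^{q-2}\rangle=\sum Y_j^q$. The definition of $[g]_*$ now gives
\begin{equation}\label{Y}
\sum_jY_j^q\le C[g]_*^q.
\end{equation}

Finally we compare $X_j$ with $Y_j$. Let a bar denote the mean over the spheres $\{r={\rm const}\}$. Put $t=\log r$ and write
\[
v=\bar v+r^\gamma\psi(t,\omega),\qquad\bar v_r=r^{-\beta}z(t),\qquad F=r^{1+\beta}g.
\]
The functions $\psi$ and $z$ have compact support in $t$, and
\begin{gather*}
-m(\partial_t+\gamma)(\partial_t+\gamma+d-2)\psi-\Delta_S\psi=F-\bar F,\\
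-m\big(z_t+(\gamma+d-2)z\big)=\bar F.
\end{gather*}
Multiply these equations by $\varpi\psi$ and $-\varpi z$, where $\varpi=e^{-\varepsilon|t-j\log2|}$, and integrate in $dt\,d\omega$. Since $\psi$ has mean zero on spheres, $\int|\nabla_S\psi|^2d\omega\ge(d-1)\int\psi^2d\omega$. By \eqref{gap} and $\gamma+d-2>0$, the resulting quadratic forms are coercive up to the terms containing $\varpi'$. These terms are absorbed for small $\varepsilon$, because $|\varpi'|\le\varepsilon\varpi$. Thus
\[
\iint\varpi\,(\psi^2+\psi_t^2+|\nabla_S\psi|^2+z^2)\,dt\,d\omega\le C\iint\varpi F^2\,dt\,d\omega.
\]
This implies $X_j^2\le C\sum_i2^{-\varepsilon|i-j|}Y_i^2$. Young's inequality in $\ell^{q/2}$ gives $\sum X_j^q\le C\sum Y_j^q$. Combining this with \eqref{IH}--\eqref{Y} we obtain $I\le C[g]_*^q$. Theorem \ref{thm1} is proved. \qed

\section{Proof of Theorem \ref{thm2}}

\textbf{1.~}Each of the conditions 1)--4) implies 5). Indeed, Theorem \ref{thm1} gives $\kappa_q\sqrt\delta<1$ in each case. It also gives $\kappa_2\sqrt\delta<1$. Under 1) this is because $q^2\theta(q)$ increases with $q$. Under 3) and 4) we have $\sqrt\delta<1\wedge(1+c)=\Xi$, and we use Theorem \ref{thm1}(\textit{ii}). So we may fix $\delta'>\delta$ with
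\[
(\kappa_2\vee\kappa_q)\sqrt{\delta'}<1.
\]

Choose $\zeta\in C_c^\infty$ equal to $1$ on $[-\frac12,\frac12]^d$ and supported in $[-\frac34,\frac34]^d$. For $j\in\mathbb Z^d$ put
\[
\zeta_j=\zeta(\cdot-j),\qquad Q_j=j+[-\tfrac34,\tfrac34]^d,\qquad\chi_j=\zeta_j\Big(\sum_i\zeta_i^2\Big)^{-\frac12}.
\]
All $\zeta_j$ and $\chi_j$ are constant near the origin. Hence $A\zeta_j$ and $A\chi_j$ are uniformly bounded.

There is $\lambda_0=\lambda_0(d,\delta,\delta')>0$ such that
\begin{equation}\label{loc}
|b|^2\mathbf 1_{Q_j}/\delta'\in\mathcal V\quad\text{for all }j,\text{ provided that }\lambda\le\lambda_0.
\end{equation}
To see this, take a compactly supported cutoff $0\le\chi\le1$ with $\chi=1$ on $Q_j$ and $|\nabla\chi|\le\varepsilon|x-j|^{-1}$. By Hardy's inequality,
\[
\|\nabla(\chi\varphi)\|_2\le(1+C\varepsilon)\|\nabla\varphi\|_2,\qquad\|\chi\varphi\|_2\le C_\varepsilon\|\nabla\varphi\|_2.
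\]
Apply the definition of $\mathbf F_\delta$ to $\chi\varphi$, and choose first $\varepsilon$ and then $\lambda_0$ small.

Dilations preserve $a$ and $\delta$, and multiply $\lambda$ and $\mu$ by the same factor.

\medskip

\textbf{2.~}\textit{Proof of (i).} Let $A$ be the self-adjoint operator in $L^2$ defined by its quadratic form. By Hardy's inequality, $W^{2,2}\subset D(A)$. Conversely, let $v\in D(A)$. Then
\[
\Big(\sum_j\|A(\chi_jv)\|_2^2\Big)^{\frac12}\le\|Av\|_2+C\|v\|_{W^{1,2}}.
\]
Theorem \ref{thm1} with $q=2$, applied to each $\chi_jv$, shows that $v\in W^{2,2}$. If $\lambda\le\lambda_0$, the same theorem and \eqref{loc} give
\[
\|b\cdot\nabla v\|_2\le\Big(\sum_j\|b\cdot\nabla(\chi_jv)\|_2^2\Big)^{\frac12}+C\|bv\|_2\le\kappa_2\sqrt{\delta'}\,\|Av\|_2+C\|v\|_{W^{1,2}}.
\]
We use $\|\nabla v\|_2^2\le C\|Av\|_2\|v\|_2$ and rescale. For an arbitrary $\lambda$ we obtain, with some $k<1$,
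\[
\|b\cdot\nabla v\|_2^2\le k\|Av\|_2^2+C\lambda^2\|v\|_2^2.
\]
This inequality extends to complex $v$. By the Neumann series, there is $C_0\geq\lambda_0^{-1}$ such that
\begin{equation}\label{L2}
|\mu|\,\|(\mu+\Lambda)^{-1}\|_{2\to2}+\|A(\mu+\Lambda)^{-1}\|_{2\to2}\le C,\qquad{\rm Re}\,\mu\ge C_0\lambda.
\end{equation}
So $-\Lambda$ generates a holomorphic semigroup.

Let $b_n$ approximate $b$; an example is $b_n=b\mathbf 1_{|b|\le n}$. Put $\Lambda_n=A+b_n\cdot\nabla$. Then \eqref{L2} holds for $\Lambda_n$ uniformly in $n$. We have $(b_n-b)\cdot\nabla v\to0$ in $L^2$ for $v\in C_c^\infty$, and hence for all $v\in W^{2,2}$. The resolvent identity gives strong convergence of the resolvents in $L^2$, and so of the semigroups. For bounded drifts the semigroups preserve positivity and contract $L^\infty$. These properties pass to the limit, and the rest of (\textit{i}) follows by interpolation. Interpolation also gives
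\begin{equation}\label{Lq}
\|(\mu+\Lambda)^{-1}\|_{q\to q}\le C\mu^{-1},\qquad\mu\ge C_0\lambda.
\end{equation}

\textbf{3.~}\textit{Proof of (ii).} By scaling we may take $\mu=1$ and $\lambda\le C_0^{-1}$. Suppose first that $b$ is bounded and $f\in C_c^\infty$. Then $u\in W^{2,2}\cap L^\infty$. The functions $v_j=\zeta_ju$ satisfy
\begin{equation}\label{vj}
\begin{gathered}
Av_j=-b\cdot\nabla v_j+u\,b\cdot\nabla\zeta_j+F_j,\\
F_j=\zeta_j(f-u)-2\nabla\zeta_j\cdot a\cdot\nabla u+uA\zeta_j.
\end{gathered}
\end{equation}

We first check that $\nabla u\in L^q$. Suppose that $\nabla u\in L^s$ for some $s\in[2,q[$. Then $\sum_j\|Av_j\|_s^s<\infty$. Since $c<c_*(s)$, Theorem \ref{thm1} with exponent $s$ applies. With \eqref{N3} and Sobolev's inequality it gives $\|\nabla v_j\|_{sd/(d-2)}\le C\|Av_j\|_s$. So $\nabla u\in L^{sd/(d-2)}$, and finitely many such steps give $\nabla u\in L^q$. In particular $Av_j\in L^q$ and $[Av_j]_*<\infty$.

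From now on the constants do not depend on $\|b\|_\infty$. By \eqref{vj}, \eqref{loc}, \eqref{N2} and \eqref{N3},
\[
[Av_j]_*\le\sqrt{\delta'}\,[\nabla v_j]+\sqrt{\delta'}\,[u\nabla\zeta_j]+C\|F_j\|_q.
\]
The first term on the right is at most $\kappa_q\sqrt{\delta'}\,[Av_j]_*$, so it can be absorbed. By \eqref{N1} and H\"older's inequality, $[u\nabla\zeta_j]\le C\|u\|_{W^{1,q}(Q_j)}$. Thus
\[
[Av_j]_*\le C\big(\|f\|_{L^q(Q_j)}+\|u\|_{W^{1,q}(Q_j)}\big).
\]
We insert this in the second inequality in \eqref{key} and sum over $j$. With \eqref{Lq} we get
\begin{equation}\label{sum}
\|\nabla\Psi(u)\|_2^2\le C\big(\|f\|_q^q+\|\nabla u\|_q^q\big).
\end{equation}
Since $|\nabla u|^{q-2}\nabla u=|\Psi(u)|^{1-2/q}\Psi(u)$, integration by parts and H\"older's inequality give
\[
\|\nabla u\|_q^q=-\big\langle u\,\nabla\cdot(|\nabla u|^{q-2}\nabla u)\big\rangle\le C\|u\|_q\|\nabla u\|_q^{\frac{q-2}2}\|\nabla\Psi(u)\|_2.
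\]
Hence $\|\nabla u\|_q^q\le\varepsilon\|\nabla\Psi(u)\|_2^2+C_\varepsilon\|u\|_q^q$. By \eqref{sum} and \eqref{Lq},
\begin{equation}\label{fin}
\|\nabla u\|_q^q+\|\nabla\Psi(u)\|_2^2\le C\|f\|_q^q.
\end{equation}

\textbf{4.~}For a general $b$ and $f\in C_c^\infty$, the functions $u_n=(1+\Lambda_n)^{-1}f$ converge to $u$ in $L^2$ and are bounded in $W^{2,2}$ by \eqref{L2}. So $\nabla u_n\to\nabla u$ a.e.\ along a subsequence, and \eqref{fin} passes to the limit by lower semicontinuity. By the bound on $\|\nabla u\|_q$ and lower semicontinuity again, \eqref{fin} extends to all $f\in L^q$. Scaling back and applying the Sobolev and Morrey embeddings, we obtain (\textit{ii}). Theorem \ref{thm2} is proved. \qed

\section{Proof of Theorem \ref{thm3}}

\textit{Proof of (i).} Let $\alpha>0$ be the root of
\begin{equation}\label{alpha}
(1+c)\,\alpha(\alpha+d-2)=d-1.
\end{equation}
The function $r^\alpha\omega_1$ lies in $W^{1,2}_\loc$ and is annihilated by $A$. Let $u=\zeta r^\alpha\omega_1$, where $\zeta\in C_c^\infty$ equals $1$ near the origin. Then $f=(\mu+A)u$ is bounded and compactly supported. Near the origin $|\nabla u|\asymp r^{\alpha-1}$. If $c\ge c_*$, then $\alpha\le\gamma$, that is, $(1-\alpha)\frac{qd}{d-2}\ge d$. Hence $\nabla u\notin L^{qd/(d-2)}$.

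\smallskip

\textit{Proof of (ii).} \textbf{1.~}Let $(s,\vartheta)$ be polar coordinates in the plane $(x_1,x_2)$. For small $s$ put
\[
L=\log\frac1s,\qquad h(L)=\Big(\frac L{\log L}\Big)^{\frac1q},\qquad\eta=1-\frac1{\log L},\qquad u_0=x_1h(L).
\]
Then $h'/h=\eta/(qL)$ and $h''/h=O(L^{-2})$. Moreover,
\[
|\nabla u_0|=h\,\big(1+O(L^{-1})\big),\qquad\Delta u_0=\frac{\cos\vartheta}s\,(h''-2h').
\]
For a small $s_0$ define
\[
b=\mathbf 1_{s<s_0}\,\Delta u_0\,\frac{\nabla u_0}{|\nabla u_0|^2}.
\]
In $\{s<s_0\}$ we have $b\cdot\nabla u_0=\Delta u_0$, and
\begin{equation}\label{bex}
q^2|b|^2=\frac{4\cos^2\vartheta}{s^2L^2}\big(\eta+O(L^{-1})\big)^2\le\frac{2\eta\,(1+\cos2\vartheta)}{s^2L^2}.
\end{equation}
The last inequality holds because $\eta-\eta^2=\eta/\log L$ dominates $L^{-1}$.

\textbf{2.~}We show that $b\in\mathbf F_{8/q^2}$. Let $\varphi\in C_c^\infty$ be supported in $\{s<2s_0\}$. Integrating by parts in $\vartheta$,
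\[
\Big\langle\frac{2\eta\cos2\vartheta}{s^2L^2}\varphi^2\Big\rangle=-\Big\langle\frac{2\eta\sin2\vartheta}{s^2L^2}\varphi\,\partial_\vartheta\varphi\Big\rangle\le8\|s^{-1}\partial_\vartheta\varphi\|_2^2+\frac18\Big\langle\frac{\varphi^2}{s^2L^4}\Big\rangle.
\]
We have $2\eta+\frac1{8L^2}\le2$. The planar Hardy inequality of Leray states that $\langle s^{-2}L^{-2}\varphi^2\rangle\le4\|\partial_s\varphi\|_2^2$. So \eqref{bex} gives
\[
q^2\|b\varphi\|_2^2\le8\|\nabla\varphi\|_2^2.
\]
For a general $\varphi$, apply this to $\chi(s)\varphi$, where $0\le\chi\le1$ is a smooth cutoff equal to $1$ for $s\le s_0$. Then use $\|\nabla(\chi\varphi)\|_2^2=\|\chi\nabla\varphi\|_2^2-\langle\chi(\Delta\chi)\varphi^2\rangle$.

\textbf{3.~}Put $u=\zeta u_0$ with $\zeta=\zeta_1(s)\zeta_2(x_3,\dots,x_d)$. Here $\zeta_1$ is smooth, equals $1$ near $0$ and vanishes for $s\ge s_0$, while $\zeta_2\in C_c^\infty(\mathbb R^{d-2}\setminus\{0\})$ equals $1$ on some ball. Then $u\in W^{1,2}\cap W^{2,1}\cap L^\infty$, and
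\[
Au+b\cdot\nabla u=-2\nabla\zeta\cdot\nabla u_0-u_0\Delta\zeta+u_0\,b\cdot\nabla\zeta-c\mathcal Du.
\]
The vectors $\nabla u_0$ and $b$ lie in the $(x_1,x_2)$ plane, so the first and third terms vanish near $\{s=0\}$. Next, $\mathcal D=r^{-2}\big((x\cdot\nabla)^2+(d-2)x\cdot\nabla\big)$, and $r$ is bounded below on the support of $u$. The operator $x\cdot\nabla$ acts on $u_0$ as $s\partial_s$, so $\mathcal Du$ is bounded. Thus $Au+b\cdot\nabla u\in L^\infty$.

On the other hand, by \eqref{bex},
\[
\langle|b|^2|\nabla u|^q\rangle\ge C^{-1}\int^\infty\frac{dL}{L\log L}=\infty.
\]
Since $b$ is form-bounded, $|\nabla u|^{q/2}\notin W^{1,2}$.

\textbf{4.~}Let $1+c>\sqrt2/q$ and $\delta=8/q^2$. For large $k$ we have $\sqrt\delta<2(1\wedge m)\frac{k-1}k$. Put $z_n=(\mu+A+b_n\cdot\nabla)^{-1}f-u$. The functions $z_n$ lie in $W^{1,2}$, are uniformly bounded by the maximum principle, and solve
\[
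(\mu+A+b_n\cdot\nabla)z_n=(b-b_n)\cdot\nabla u.
\]
Testing with $z_n|z_n|^{k-2}$ and writing $y=|z_n|^{k/2}$, we obtain
\begin{align*}
\mu\|y\|_2^2+\frac{4(k-1)}{k^2}(1\wedge m)\|\nabla y\|_2^2&\le\frac{2\sqrt\delta}k\|\nabla y\|_2\big(\|\nabla y\|_2+\sqrt\lambda\|y\|_2\big)\\
&\quad+C\|(b-b_n)\cdot\nabla u\|_1.
\end{align*}
For large $\mu$ the first term on the right is absorbed. The second tends to zero, so $z_n\to0$ in $L^k$. Theorem \ref{thm3} is proved. \qed

\appendix

\section{}

\setcounter{lemma}{0}
\renewcommand{\thelemma}{\Alph{section}.\arabic{lemma}}

\begin{lemma}\label{hess}
For all $v\in C_c^\infty$,
\[
\langle r^{2-d}|\nabla^2v|^2\rangle\le2\langle r^{2-d}(\Delta v)^2\rangle.
\]
\end{lemma}

\begin{proof}
We may assume that $v$ vanishes near the origin. Indeed, each of the following three modifications is arbitrarily small in the seminorm $\langle r^{2-d}|\nabla^2\cdot|^2\rangle^{1/2}$. Subtracting $v(0)\zeta(x/\varrho)$, with $\zeta$ a cutoff and $\varrho$ large, we achieve $v(0)=0$. We then remove the linear part of $v$ near the origin by a cutoff that varies slowly in $\log r$. We remove the $O(r^2)$ remainder by an ordinary cutoff.

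Write $v=r\psi(t,\omega)$, $t=\log r$, and put $T=-\Delta_S-(d-1)$. Norms and inner products below are those of $L^2(dt\,d\omega)$. From $|\nabla^2v|^2-(\Delta v)^2=\partial_i\partial_j(\delta_{ij}|\nabla v|^2-v_iv_j)$ we get
\begin{align*}
\big\langle r^{2-d}\big(|\nabla^2v|^2-(\Delta v)^2\big)\big\rangle&=(d-2)\big\langle r^{-d}(|\nabla v|^2-d\,v_r^2)\big\rangle\\
&=(d-2)\big[(T\psi,\psi)-(d-1)\|\psi_t\|^2\big].
\end{align*}
Since $2T\ge-d^2$,
\begin{align*}
\langle r^{2-d}(\Delta v)^2\rangle&=\|\psi_{tt}+d\psi_t-T\psi\|^2\\
&=\|\psi_{tt}\|^2+d^2\|\psi_t\|^2+2(T\psi_t,\psi_t)+\|T\psi\|^2\ge\|T\psi\|^2.
\end{align*}
The positive eigenvalues of $T$ are at least $d+1$, so $(T\psi,\psi)\le\frac1{d+1}\|T\psi\|^2$. The inequality follows, with the constant $1+\frac{d-2}{d+1}<2$.
\end{proof}

\begin{lemma}\label{approx}
Let $-1<c<c_*(q)$. Let $v\in W^{1,2}$ have compact support and satisfy $Av\in L^q$. Then there are $v_n\in\mathcal C$ such that $\|\nabla(v_n-v)\|_2\to0$ and $[Av_n-Av]_*\to0$.
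\end{lemma}

\begin{proof}
Approximate $Av$ in $L^q$ by functions $g$ that are supported in a fixed ball and are finite sums of products $\varphi(r)Y(\omega)$, where $\varphi\in C_c^\infty(]0,\infty[)$ and $Y$ is a spherical harmonic. Let $\tilde v\in\dot W^{1,2}$ solve $A\tilde v=g$. By \eqref{N3} and the energy estimate, $[g-Av]_*$ and $\|\nabla(\tilde v-v)\|_2$ are as small as we wish.

By separation of variables, $\tilde v$ is smooth away from the origin. With $\alpha$ as in \eqref{alpha},
\[
\tilde v-\tilde v(0)=O(r^\alpha)\quad(r\to0),\qquad\tilde v=O(r^{2-d})\quad(r\to\infty),
\]
and these relations can be differentiated. Let $\zeta\in C_c^\infty$ equal $1$ near the origin, and put
\[
v_{\varepsilon,\varrho}=\zeta(x/\varrho)\big[\tilde v-\zeta(x/\varepsilon)(\tilde v-\tilde v(0))\big]\in\mathcal C.
\]
Then $v_{\varepsilon,\varrho}\to\tilde v$ in $\dot W^{1,2}$ as $\varepsilon\downarrow0$ and $\varrho\uparrow\infty$. The difference $Av_{\varepsilon,\varrho}-g$ is $O(\varepsilon^{\alpha-2})$ where $r\asymp\varepsilon$, is $O(\varrho^{-d})$ where $r\asymp\varrho$, and vanishes elsewhere. By \eqref{N3},
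\[
[Av_{\varepsilon,\varrho}-g]_*\le C\big(\varepsilon^{\alpha-\gamma}+\varrho^{2-d-\gamma}\big).
\]
The right-hand side tends to zero, because $\gamma+d-2>0$ and, by \eqref{gap}, $\alpha>\gamma$.
\end{proof}

\begin{thebibliography}{KiS4}

\bibitem[BK]{BK} S.\,E.~Boutiah and D.~Kinzebulatov, \emph{Strong solutions of SDEs with critical discontinuities in diffusion coefficients}, arXiv:2608.28528.

\bibitem[CM]{CM} J.\,A.~Carrillo, J.~Mateu, M.\,G.~Mora, L.~Rondi, L.~Scardia and J.~Verdera, \emph{The equilibrium measure for an anisotropic nonlocal energy}, arXiv:1907.00417.

\bibitem[GM]{GM} N.~Ghoussoub and A.~Moradifam, \emph{Bessel pairs and optimal Hardy and Hardy--Rellich inequalities}, Math. Ann. \textbf{349} (2011), 1--57.

\bibitem[HT]{HT} N.~Hamamoto and F.~Takahashi, \emph{Sharp Hardy--Leray and Rellich--Leray inequalities for curl-free vector fields}, arXiv:1808.09614.

\bibitem[Ki]{Ki} D.~Kinzebulatov, \emph{Regularity theory of Kolmogorov operator revisited}, Canad. Math. Bull. \textbf{64} (2021).

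\bibitem[KiS1]{KiS1} D.~Kinzebulatov and Yu.\,A.~Sem\"enov, \emph{Regularity of solutions to Kolmogorov equation with Gilbarg--Serrin matrix}, arXiv:1802.05167. Theorem numbers refer to the arXiv text.

\bibitem[KiS2]{KiS2} D.~Kinzebulatov and Yu.\,A.~Sem\"enov, \emph{$W^{1,p}$ regularity of solutions to Kolmogorov equation and associated Feller semigroup}, arXiv:1803.06033.

\bibitem[KiS3]{KiS3} D.~Kinzebulatov and Yu.\,A.~Sem\"enov, \emph{Feller generators with singular drifts in the critical range}, arXiv:2405.12332.

\bibitem[KiS4]{KiS4} D.~Kinzebulatov and Yu.\,A.~Sem\"enov, \emph{Remarks on parabolic Kolmogorov operator}, arXiv:2303.03993.

\bibitem[Ko]{Ko} V.\,A.~Kondrat'ev, \emph{Boundary problems for elliptic equations in domains with conical or angular points}, Trans. Moscow Math. Soc. \textbf{16} (1967), 227--313.

\bibitem[KS]{KS} V.\,F.~Kovalenko and Yu.\,A.~Sem\"enov, \emph{$C_0$-semigroups in $L^p(\mathbb R^d)$ and $C_\infty(\mathbb R^d)$ spaces generated by the differential expression $\Delta+b\cdot\nabla$}, Theory Probab. Appl. \textbf{35} (1990), 443--453.

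\bibitem[L]{L} N.\,S.~Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem[Li]{Li} H.-Q.~Li, \emph{La transformation de Riesz sur les vari\'et\'es coniques}, J. Funct. Anal. \textbf{168} (1999), 145--238.

\bibitem[MV]{MV} V.\,G.~Maz'ya and I.\,E.~Verbitsky, \emph{Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers}, Ark. Mat. \textbf{33} (1995), 81--115.

\bibitem[MNS]{MNS} G.~Metafune, L.~Negro and C.~Spina, \emph{Gradient estimates for elliptic operators with second-order discontinuous coefficients}, Mediterr. J. Math. \textbf{16} (2019).

\end{thebibliography}

\end{document}
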